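\documentclass[aps,prd,twocolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{The Position Spaces of Non-Linear Relativity and Their Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find every position space that can be attached to a non-linear momentum
space, assuming that its Lorentz transformations are smooth, linear in the
coordinates, and undeformed at zero momentum. Each has an invariant metric.
Invariance of the phase of plane waves, proposed as a way to fix position
space, leaves three free functions even in an isotropic theory. We use this
freedom to make particles move with the group velocity while phases stay
invariant. In the standard two-function models this is possible exactly when
the speed of light is constant. We then add translations. If there is a
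maximum energy, a change of inertial observer can displace any finite number
of photons with distinct momenta by arbitrary and independent amounts, in
every position space with invariant phases. In the position spaces in common
use the same holds for all masses, and this determines all their invariants.
The energy-dependent interval survives between particles of equal momentum,
and no interval survives between any others.
\end{abstract}

\maketitle

\section{Introduction}

If the Planck energy marks the onset of quantum gravity, inertial observers
ought to agree on its value. Doubly special relativity (DSR) arranges this by
letting the Lorentz group act non-linearly on momenta~\cite{ac,ms,ms2,jv}. But
experiments record times and places as well as energies, and a law for momenta
does not say how these transform. Which space-times go with a given momentum
space, and on what do their observers agree?

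Kimberly, Magueijo and Medeiros (KMM)~\cite{kmm} addressed the first question
by requiring the phase $p\cdot x$ of a plane wave to be invariant. They
obtained energy-dependent Lorentz transformations and an energy-dependent
metric, later the basis of rainbow gravity~\cite{rainbow}, and concluded that
the requirement determines position space. Their particles do not in general
move with the group velocity, and they left the behaviour of wave packets
open.

The main alternative is to require canonical
transformations~\cite{mig,hint}. The various proposals of this kind are
equivalent~\cite{galan}. They give the group velocity and have invariant
metrics of their own~\cite{lobo,dilation}, but the phase is lost as an
invariant. Other position spaces come from deformed Poisson
brackets~\cite{mig,mig2}. Each of these works starts from a particular
prescription.

On the second question, it is known that a coincidence of two particles can
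depend on the observer~\cite{mig,su,hoss}. Sch\"utzhold and Unruh~\cite{su}
showed this in one representation and remarked that another might behave
differently. The effect is now usually interpreted as relative
locality~\cite{taming,rl}, and it is still debated~\cite{lizhu}. Closest to our
analysis, Gubitosi and Heefer~\cite{gh} noted that boosts and translations in
the $\kappa$-Poincar\'e model do not compose as in special relativity. We know
of no earlier determination of which relations between positions, if any, do
remain invariant.

In this paper we answer both questions. After fixing our assumptions in
Section~\ref{setup}, we classify position spaces in Section~\ref{dual}. The
KMM construction turns out to be one member of an infinite family with
invariant phases. In Section~\ref{example} we find a member that also has the
group velocity, and the exact condition for such a member to exist.

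Our strongest result is stated in Section~\ref{distant} and proved in
Section~\ref{proof}. Under conditions met by the usual models, boosts and
translations generate a group that moves particles of different momenta
independently of one another. Section~\ref{physics} deduces the complete list
of invariants.

We set the low-energy speed of light to one. Dots and transposes refer to the
Minkowski metric, with signature $(+,-,-,-)$. We write $n=(1,0,0,0)$,
$(y\otimes z)x=y\,(z\cdot x)$, and $y\wedge z=y\otimes z-z\otimes y$.

\section{Position spaces for a non-linear momentum space}\label{setup}

Let $G$ be the proper orthochronous Lorentz group. A DSR theory is specified
by a map $P=U(p)$ from the physical momentum $p=(E,{\bf p})$ to a vector on
which $G$ acts linearly. The mass is given by $m^2=P\cdot P$, and $P$ ranges
over the closed forward cone. We assume that $W=U^{-1}$ is real-analytic on
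this cone, tip included, with invertible Jacobian $dW$. We also assume that
$W(P)=P+O(P_0^2)$ and that $E>0$ for $P\neq0$. Particles always have $P\neq0$,
and we call the massless ones photons.

The theories treated in~\cite{kmm} are the two-function models
\be\label{fg}
P=\big(Ef(E),\,{\bf p}\,g(E)\big).
\ee
Regarding $a=1/f$ and $b=1/g$ as functions of $P_0$, we have
\be\label{ab}
W(P)=\big(P_0\,a(P_0),\,{\bf P}\,b(P_0)\big).
\ee
The Magueijo--Smolin model~\cite{ms} has $f=g=1/(1-l_PE)$, so that
$a=b=1/(1+l_PP_0)$. An example outside this class is the $\kappa$-Poincar\'e
model in the bicrossproduct basis~\cite{kgn}:
\be\label{kappa}
E=\frac{\ln(l_PP_0+\rho)}{l_P},\qquad {\bf p}=\frac{{\bf P}}{l_PP_0+\rho},
\ee
where $\rho=\sqrt{1+l_P^2m^2}$ and $l_P>0$.

By a {\it position space} we mean a transformation law
\be
x'=A(\Lambda,P)\,x,\qquad P'=\Lambda P,
\ee
whose invertible matrices $A$ obey the group law
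\be\label{cocycle}
A(\Lambda_1\Lambda_2,P)=A(\Lambda_1,\Lambda_2P)\,A(\Lambda_2,P).
\ee
We take $A$ smooth for $P\ne0$, up to and including the light cone. As
$P\to0$ we require $A\to\Lambda$, together with first derivatives in
$\Lambda$, locally uniformly on $G$. A {\it plane-wave position space} is one
in which $p'\cdot x'=p\cdot x$.

We shall use three facts about the little group $G_P$, which is connected,
acting on ordinary four-vectors:
\begin{enumerate}
\item[(i)] its only invariant line is the line of $P$;
\item[(ii)] no invariant plane contains $P$;
\item[(iii)] the matrices commuting with it are $\alpha+\beta P\otimes P$.
\end{enumerate}
For timelike $P$ these are familiar properties of $SO(3)$. For a null vector
$k$, choose a null $\bar k$ with $k\cdot\bar k=1$, and orthonormal $e_1,e_2$
orthogonal to both. Then $G_k$ is generated by the rotation $e_1\wedge e_2$
and the commuting null rotations $H_i=e_i\wedge k$, with
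\be\label{null}
H_i\bar k=e_i,\qquad H_ie_j=\delta_{ij}k,\qquad H_ik=0 .
\ee
The $H_i$ are nilpotent, so they annihilate any invariant line, which gives
(i). The only rotation-invariant plane containing $k$ is spanned by $k$ and
$\bar k$, and the $H_i$ do not preserve it, which gives (ii). A commuting
matrix is fixed by the image of $\bar k$. That image is rotation-invariant and
so equals $\alpha\bar k+\beta k$, which gives (iii).

\section{All dual space-times and their metrics}\label{dual}

One usually builds position space by assuming that some coordinates $X$
transform linearly. In fact such coordinates always exist.

{\it For every position space there is an invertible matrix $M(P)$, smooth for
$P\neq0$, such that}
\be\label{frame}
A(\Lambda,P)=M(\Lambda P)^{-1}\Lambda\,M(P).
\ee
{\it It is unique up to left multiplication by an invertible
$\alpha(m^2)+\beta(m^2)P\otimes P$. The phase is invariant if and only if $M$
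can be chosen so that}
\be\label{phase}
M(P)^{\top}P=p .
\ee

We use Wigner's method of little groups~\cite{wigner}. Care is needed on the
light cone, where $G_P$ is not compact and changes type.

By (\ref{cocycle}), $A(\cdot,P)$ is a representation of $G_P$. We first show
that it is equivalent to the vector representation. For timelike $P$, the
representations $A(\cdot,tP)$ with $0\le t\le1$ form a continuous family for
the compact group $SO(3)$. Their multiplicities are integers given by
integrals of characters, so they keep the values they have at $t=0$.

All null momenta lie on one orbit, so by (\ref{cocycle}) it is enough to treat
$P=tk$ with $t$ small. The argument just given shows that the rotation
$e_1\wedge e_2$ has weights $0,0,\pm1$. Let $\tilde H_i$ represent $H_i$, and
let $y$ be the average of $A(R,tk)\bar k$ over the rotations $R$ about the
axis. The vector $(\tilde H_1+i\tilde H_2)^2y$ would have weight $\pm2$, so it
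vanishes:
\be
\tilde H_1^2y=\tilde H_2^2y,\qquad \tilde H_1\tilde H_2y=0 .
\ee
It follows that $\tilde H_1^2y$ is rotation-invariant and is annihilated by
both $\tilde H_i$. Hence $y,\tilde H_1y,\tilde H_2y,\tilde H_1^2y$ transform
exactly as $\bar k,e_1,e_2,k$ do in (\ref{null}). They tend to those vectors
as $t\to0$, so for small $t$ they form a basis. This is the required
equivalence.

Next we choose the equivalences smoothly. The curve $P_\sigma=k+\sigma\bar k$,
$\sigma\ge0$, meets each mass shell once, transversally. Its little algebras
have the smooth basis $e_1\wedge e_2$, $e_i\wedge(k-\sigma\bar k)$. The
condition
\be\label{inter}
M_\sigma A(\Lambda,P_\sigma)=\Lambda M_\sigma,\qquad\Lambda\in G_{P_\sigma},
\ee
is therefore equivalent to a finite linear system with smooth coefficients. By
(iii) its solution space has dimension two for every $\sigma$, including
$\sigma=0$. The rank is constant, so smooth invertible solutions exist near
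each $\sigma$.

Cover $[0,\infty)$ by a chain of such intervals, with only neighbours
overlapping and only the first containing $0$. On an overlap, two solutions
differ by one non-zero factor along $P_\sigma$ and another on its orthogonal
complement. Changing signs on successive intervals makes both factors positive.
A partition of unity then gives an invertible solution for all $\sigma$. Put
\be
M(\Lambda P_\sigma)=\Lambda M_\sigma A(\Lambda,P_\sigma)^{-1}.
\ee
This is well defined by (\ref{inter}), and smooth because
$(\Lambda,\sigma)\mapsto\Lambda P_\sigma$ has smooth local right inverses. It
satisfies (\ref{frame}). The uniqueness statement follows from (iii).

The coordinates $X=M(P)x$ thus obey $X'=\Lambda X$. The phase equals
$[(M^{\top})^{-1}p]\cdot X$, so it is invariant exactly when
$(M^\top)^{-1}p$ transforms as a vector. By (i) this vector must be
$\mu(m^2)P$, and $\mu\neq0$ since $p\neq0$. Replacing $M$ by $\mu M$ gives
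(\ref{phase}) and completes the proof.

We claim no regularity for $M$ at $P=0$, and shall need none. In the other
direction, any smooth invertible $M$ that tends to $1$ at the tip, with
bounded first derivatives there, defines a position space through
(\ref{frame}).

Every position space now has the invariant Lorentzian metric
\be\label{metric}
s^2=\big(M(P)x\big)\cdot\big(M(P)x\big).
\ee
By (iii) its other quadratic invariants are the combinations
$\alpha s^2+\beta(P\cdot X)^2$. The KMM and canonical position spaces
correspond to
\be\label{known}
M_{\rm KMM}={\rm diag}(a,b,b,b),\qquad M_{\rm can}=(dW)^{\top}.
\ee

Plane-wave position spaces exist for every $U$. One may take
$Mx=x+n\,[(p-P)\cdot x]/P_0$, whose determinant is $E/P_0$. They are far from
unique, because (\ref{phase}) is only four conditions on sixteen entries. Even
if $U$ and $M$ respect rotations and reflections, $M$ consists of a $2\times2$
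block acting on $(t,x_\parallel)$ and a factor acting on ${\bf x}_\perp$. Two
conditions then leave three free functions of $E$ and $|{\bf p}|$, while the
ambiguity in $M$ involves only functions of the mass. The uniqueness asserted
in~\cite{kmm} holds once $M$ is restricted to rescalings of $t$ and ${\bf x}$.

The qualitative conclusions of~\cite{kmm} do hold for the whole family. If $A$
is independent of momentum then $A=\Lambda$, and invariance of the phase
forces $p'=\Lambda p$. If a momentum-independent metric is invariant, the
limit $P\to0$ shows that it is a multiple of the Minkowski metric. Then $A$ is
a Lorentz matrix, $p'=Ap$, and $E^2-{\bf p}^2$ is invariant. So invariant
phases and deformed mass shells always force both the transformations and the
metric to depend on momentum.

\section{An example and the question of velocity}\label{example}

A covariant law of motion assigns to each $P$ a direction $V$ in position
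space, with $AV$ parallel to the direction assigned to $\Lambda P$. The line
of $MV$ is then invariant under $G_P$. By (i) each position space has exactly
one such law:
\be
V=M(P)^{-1}P .
\ee
In a plane-wave position space (\ref{phase}) gives
\be\label{pv}
p\cdot V=m^2 .
\ee
If rotations are undeformed, ${\bf V}$ is parallel to ${\bf p}$, and photons
have $dx/dt=E/|{\bf p}|$. This is the speed found in~\cite{kmm}, and none of
the three free functions can change it. (With deformed translations a measured
velocity can differ from $dx/dt$~\cite{migros}; we discuss $dx/dt$.)

For massive particles there is more room.

{\it A two-function model has a plane-wave position space in which all
particles move with the group velocity if and only if $f=g$.}

Let a dot over a function denote $d/dE$. The group velocity
$\partial E/\partial{\bf p}$ is the direction of the gradient of $m^2/2$,
\be
w=\big(Ef^2+E^2f\dot f-{\bf p}^2g\dot g,\;g^2{\bf p}\big).
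\ee
For photons $p\cdot w=E^3f^2(\dot f/f-\dot g/g)$. If $V$ is parallel to $w$,
this vanishes by (\ref{pv}). Photons occur at all allowed energies and
$f(0)=g(0)=1$, so $f=g$.

Conversely, for $f=g$ take
\be\label{new}
Mx=\frac{(f+E\dot f)\,x-\dot f\,(p\cdot x)\,n}{f^2}.
\ee
Its eigenvalues are $1/f$ on $n$ and $(f+E\dot f)/f^2$ on the plane
$p\cdot x=0$. Neither vanishes, since $f+E\dot f=dP_0/dE>0$. Using $P=fp$ we
get $P\cdot Mx=p\cdot x$, which is (\ref{phase}). Moreover
\be
w=f^2p+f\dot f\,(p\cdot p)\,n,\quad p\cdot w=f(f+E\dot f)\,p\cdot p .
\ee
Hence $Mw=(f+E\dot f)\,p$, which is parallel to $P$ as required.

For the Magueijo--Smolin model the result is very simple. Write
$\varphi=Et-{\bf p}\cdot{\bf x}$ for the phase. Then $X=x-l_P\varphi\,n$, and
a boost along the first axis reads
\begin{align}
t'&=\gamma(t-vx)-(\gamma-1)\,l_P\varphi,\nonumber\\
x'&=\gamma(x-vt)+\gamma v\,l_P\varphi,\label{newboost}\\
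y'&=y,\qquad z'=z.\nonumber
\end{align}
These transformations preserve $\varphi$ and the interval
\be
s^2=(t-l_P\varphi)^2-{\bf x}^2 .
\ee
The transverse rescaling of~\cite{kmm} has disappeared. A particle initially
at rest acquires the speed $\gamma v/(\gamma+l_Pm)$, which is $dE/d|{\bf p}|$,
and its time dilation is
\be
\Delta t'=\frac{\gamma+l_Pm}{1+l_Pm}\,\Delta t .
\ee
The dependence of the speed on mass is a known feature of the group velocity
in this model~\cite{km,mig}. The inverse change of variables,
$x=X+l_P(P\cdot X)\,n$, is also known in another role, as the right covariant
realization of $\kappa$-Minkowski space~\cite{mel}.

One might hope to match the wave packets in position as well as in velocity.
The centre of a narrow packet is the momentum gradient of its phase, and so
transforms canonically. But {\it a plane-wave position space can transform
photon world-lines as the canonical one does only if $p=P$ on the light cone}.
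Indeed, $Ax-A_{\rm can}x$ would then be parallel to the transformed velocity.
By (\ref{pv}), $A_{\rm can}$ would preserve the phase of photons. As in
Section~\ref{dual}, $M_{\rm can}^\top P$ would be a constant multiple $\nu p$
on the light cone, that is,
\be
s\,\frac{d}{ds}W(sk)=\nu\,W(sk)
\ee
for every null $k$. Since $W(sk)=sk+O(s^2)$, this forces $\nu=1$ and
$W(sk)=sk$. This confirms the suspicion voiced in~\cite{kmm} that packets and
plane waves transform differently, and shows that no other plane-wave position
space avoids it.

\section{Distant observers}\label{distant}

So far all observers have shared an origin. We now add the translations
$x\to x+d$, under which plane waves acquire their usual phase. A {\it change
of observer} is any finite composition of translations and Lorentz
transformations. As in~\cite{kmm}, each free particle transforms according to
its own momentum.

In the coordinates $X$ a translation is $X\to X+M(P)d$. Boosting, translating
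and boosting back gives $X\to X+\xi(P)$, with
\be\label{xi}
\xi(P)=\Lambda^{-1}M(\Lambda P)\,d .
\ee
Such shifts add under composition. The full group is therefore the semidirect
product of $G$ with the vector space spanned by the functions (\ref{xi}). In
special relativity this space has dimension four.

To see what changes, take the Magueijo--Smolin model with the KMM position
space. Translate time by $\tau$ in each of two frames moving at $\pm v$, and
by $-2\gamma\tau$ in the original frame. In special relativity the three steps
cancel. Here (\ref{xi}) shows that they shift a particle at rest by
\be\label{loop}
\Delta t=-\frac{2\gamma(\gamma-1)\,l_Pm}{1+\gamma\,l_Pm}\,\tau .
\ee
Longer chains of observers can do anything at all.

{\it Consider any finite number $N$ of particles with distinct momenta, and
any four-vectors $d_1,\dots,d_N$. There is a change of observer that fixes
every momentum and sends $x_j\to x_j+d_j$ for all $j$, in each of the
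following cases.}
\begin{enumerate}
\item[(A)] {\it The particles are photons, and $W(sk)$ fails to be a
polynomial in $s$ for some null $k$. The position space is any plane-wave
position space, or the canonical one.}
\item[(B)] {\it The masses are arbitrary, and the theory is a two-function
model whose $W$ is not a polynomial. The position space is given by
(\ref{known}) or, when $f=g$, by (\ref{new}).}
\item[(C)] {\it The masses are arbitrary, the theory is the
$\kappa$-Poincar\'e model (\ref{kappa}), and the position space is canonical.}
\end{enumerate}

A non-constant polynomial is unbounded. The conditions on $W$ in (A) and (B)
therefore hold whenever there is a maximum energy or a maximum momentum.

For the two position spaces (\ref{known}) the condition in (B) is also
necessary. If $W$ is a polynomial then so is $M$, and the functions (\ref{xi})
are polynomials of bounded degree. They span a finite-dimensional space, which
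cannot supply $4N$ independent displacements for large $N$.

\section{Why the displacements are independent}\label{proof}

Define smooth vector-valued functions on $G$ by
\be
F[P,\zeta](\Lambda)=M(\Lambda P)^\top\Lambda\zeta .
\ee
The attainable shifts of $(X_1,\dots,X_N)$ form a linear subspace of
$\mathbb R^{4N}$. If it is a proper subspace, there are vectors $\zeta_j$, not
all zero, with $\sum_j\zeta_j\cdot\xi(P_j)=0$ for every function (\ref{xi}).
This says that
\be\label{relation}
\sum_{j=1}^N F[P_j,\zeta_j]=0 .
\ee
We shall show that such a relation forces $W$ to be polynomial in a way that
(A), (B) and (C) exclude.

Let $G$ act on functions by $(hF)(\Lambda)=F(\Lambda h)$, so that
\be\label{action}
hF[P,\zeta]=F[hP,h\zeta].
\ee
The complexified Lorentz algebra, and its enveloping algebra ${\cal D}$, then
act by differential operators. For a momentum $Q$, let $\mathfrak s_Q$ be the
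little algebra if $Q$ is timelike, and the span of its two null rotations if
$Q$ is null. In both cases the complexification of $\mathfrak s_Q$ is spanned
by nilpotent matrices. (For $SO(3)$ take the raising operators about all
axes.)

\medskip
{\it Step 1. If $Q_1,Q_2,Q_3$ are linearly independent momenta, the three
spaces $\mathfrak s_{Q_i}$ span the Lorentz algebra.}

Suppose a generator $\omega\ne0$ is orthogonal to all three in the Killing
form. The Killing product of $\omega$ with $y\wedge z$ is proportional to
$y\cdot\omega z$. So for timelike $Q_i$ orthogonality means
$\omega=Q_i\wedge y_i$ for some $y_i$. For null $Q_i$ it means
$\omega Q_i=\mu_iQ_i$.

If one momentum, say $Q_1$, is timelike, the image of $\omega$ is a plane
containing every timelike $Q_i$. It contains every null $Q_i$ too, because
$Q_1\cdot Q_i\neq0$ implies $\omega Q_i\neq0$. This contradicts independence.

If all three are null, antisymmetry gives $(\mu_i+\mu_j)\,Q_i\cdot Q_j=0$ for
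each pair, so all $\mu_i$ vanish. Then $\omega$ has rank at most one. Being
antisymmetric it is zero, again a contradiction.

\medskip
{\it Step 2. Suppose $F$ can be written in three ways as a finite sum of terms
$F[Q,\zeta]$, using momenta from finite sets $S_1$, $S_2$, $S_3$ respectively.
Suppose every triple in $S_1\times S_2\times S_3$ is linearly independent.
Then $F(\Lambda e^{rK})$ is a Laurent polynomial in $e^r$, for every $\Lambda$
and every family of boosts $e^{rK}$ with rapidity $r$.}

We use the associated variety of a module, a standard tool of representation
theory~\cite{vogan}, and give the argument in full.

Let $Y$ be a nilpotent element of the complexification of $\mathfrak s_Q$. By
(\ref{action}), $Y^4F[Q,\zeta]=F[Q,Y^4\zeta]=0$. For any $D\in{\cal D}$,
\be
Y^{\ell}D=\sum_{i=0}^{\ell}\binom{\ell}{i}
\big[({\rm ad}\,Y)^iD\big]\,Y^{\ell-i},
\ee
and $({\rm ad}\,Y)^iD=0$ for large $i$. Hence a high enough power of $Y$
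annihilates $DF[Q,\zeta]$.

Now let $\omega$ be any non-zero linear form on the complexified Lorentz
algebra. By Step 1, at least one of the three sets, say $\{Q_1,\dots,Q_q\}$,
contains no $Q$ for which $\omega$ vanishes on $\mathfrak s_Q$. For each $Q_j$
in this set choose a nilpotent $Y_j$ as above with $\omega(Y_j)\neq0$. Write
$F$ as a sum over this set. Remove the first term with a power of $Y_1$, what
has become of the second with a power of $Y_2$, and so on. This gives
\be\label{kill}
Y_q^{\ell_q}\cdots Y_1^{\ell_1}F=0 .
\ee

Let $I\subset{\cal D}$ be the left ideal annihilating $F$. The highest-order
parts of its elements span an ideal ${\rm gr}\,I$ of commuting polynomials in
$\omega$. The highest-order part of the operator in (\ref{kill}) takes the
value $\prod_j\omega(Y_j)^{\ell_j}\neq0$ at the chosen $\omega$. So
${\rm gr}\,I$ has no common zero away from the origin, and by Hilbert's
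Nullstellensatz it has finite codimension. By the Poincar\'e--Birkhoff--Witt
theorem that codimension is the dimension of ${\cal D}/I\cong{\cal D}F$.

Thus ${\cal D}F$ is a finite-dimensional space of functions, invariant under
the Lie algebra. Along each one-parameter subgroup a basis obeys a linear
system with constant coefficients, so the space is invariant under $G$. In a
finite-dimensional representation of $G$ the generator $K$ is diagonalizable
with integer eigenvalues. This proves Step 2.

\medskip
{\it Step 3. Reduction to a single ray.}

Choose a momentum in (\ref{relation}) with $\zeta_j\neq0$. Let
$\lambda_1u,\dots,\lambda_qu$ be all the momenta $P_j$ on its ray. The
$\lambda_j$ are positive and distinct, and we take $u\cdot u=1$ if $u$ is
timelike. For a list of vectors $z=(z_1,\dots,z_q)$ put
\be
F_z=\sum_{j=1}^qF[\lambda_ju,z_j].
\ee
Let $Z$ be the space of lists for which $F_z$ is also a finite sum of terms
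with momenta off the ray. It is non-zero by (\ref{relation}), and invariant
under $G_u$ by (\ref{action}).

Since $Z$ has a finite basis, one finite set $S$ of momenta off the ray serves
for all $z\in Z$. So does $hS$ for any $h\in G_u$, because
$F_z=hF_{h^{-1}z}$.

For $Q,R\in S$, the condition that $hR$ lie in the plane of $u$ and $Q$ is an
analytic equation on the connected group $G_u$. It cannot hold identically,
since that plane would then be invariant, contrary to (ii). Its solutions
therefore have measure zero. There are finitely many pairs, so we can choose
$h$ with $u,Q,hR$ independent for all of them. Step 2 now applies to every
$F_z$ with $z\in Z$, using the sets $\{\lambda_ju\}$, $S$ and $hS$.

Next we choose a simple element of $Z$. If $u$ is null, the two commuting null
rotations annihilate some non-zero element, which must be
$(c_1u,\dots,c_qu)$. If $u$ is timelike, $Z$ contains an irreducible
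representation of $SO(3)$, of spin zero or one. By Schur's lemma it consists
of the lists $(c_1\zeta,\dots,c_q\zeta)$ with fixed $c_j$, where $\zeta$ runs
over the line of $u$ or over its orthogonal complement.

So there are real numbers $c_j$, not all zero, such that
\be\label{laurent}
\sum_{j=1}^q c_j\,M(\lambda_j\Lambda e^{rK}u)^\top\Lambda e^{rK}\zeta
\ee
is a Laurent polynomial in $e^r$. This holds either for $\zeta=u$ or, with $u$
timelike, for all $\zeta$ orthogonal to $u$.

\medskip
{\it Step 4. The contradiction.}

We need one remark. Let $\theta$ be analytic on $[0,\infty)$. Suppose that
$\sum_jc_j\theta(\lambda_js)$, or $s$ times this sum, agrees with a polynomial
on an interval, with the $c_j$ not all zero. Then $\theta$ is a polynomial.
Indeed the identity continues to $s=0$, so the Taylor coefficients obey
$\theta_i\sum_jc_j\lambda_j^i=0$ for large $i$. The last sum is eventually
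non-zero, because the largest $\lambda_j$ with $c_j\ne0$ dominates it.

Suppose $u$ is null. Choose $\Lambda u=k$ and $e^{rK}u=su$, with $s=e^r$. In
terms of $\chi(P)=M(P)^\top P$, expression (\ref{laurent}) becomes
\be
\sum_j\frac{c_j}{\lambda_j}\,\chi(\lambda_jsk).
\ee
In any plane-wave position space $\chi(sk)=W(sk)$, by (\ref{phase}). In the
canonical one $\chi(sk)=s\,dW(sk)/ds$. Either way the Laurent polynomial is
regular at $s=0$, and so is a polynomial. By the remark, $W(sk)$ is a
polynomial for every null $k$. This is false in all three cases. It proves
(A), and leaves only timelike $u$ in (B) and (C).

For timelike $u$ choose $\Lambda u=n$ and $\Lambda e^{rK}=B_r\Lambda$, where
$B_r$ is the boost along the coordinate axis $e_3$. With $\gamma=\cosh r$, the
$j$th momentum in (\ref{laurent}) has $P_0=\lambda_j\gamma$. In the spin-zero
case $M^\top$ acts on $y_0=\gamma n+\sinh r\,e_3$. In the spin-one case we may
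let it act on $y_3=\sinh r\,n+\gamma e_3$, and also on $e_1$.

In (B), both position spaces (\ref{known}) give
\begin{align}
M^\top y_0&=\gamma\,\hat a\,n+\sinh r\;\hat b\,e_3,\nonumber\\
n\cdot M^\top y_3&=\sinh r\;\hat a,\qquad M^\top e_1=b\,e_1,
\label{components}
\end{align}
with all functions evaluated at $s=\lambda_j\gamma$. For KMM, $\hat a=a$ and
$\hat b=b$. For the canonical space, $\hat a=d(sa)/ds$ and $\hat b=d(sb)/ds$.

A Laurent polynomial in $e^r$ that is even in $r$ is a polynomial in $\gamma$.
One that is odd is $\sinh r$ times a polynomial in $\gamma$. So the remark
applies to each component in (\ref{components}), and for either spin it shows
that $a$ and $b$ are polynomials. For the position space (\ref{new}) we have
$Mn=an$, so the time components are those of KMM, and $b=a$. In every case
(\ref{ab}) is a polynomial, contrary to (B).

In (C), differentiating (\ref{kappa}) gives
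\begin{align}
n\cdot M^\top y_0&=\frac{\gamma+l_P\lambda_j/\rho_j}
{l_P\lambda_j\gamma+\rho_j},\nonumber\\
n\cdot M^\top y_3&=\frac{\sinh r}{l_P\lambda_j\gamma+\rho_j},
\end{align}
where $\rho_j=(1+l_P^2\lambda_j^2)^{1/2}$. Remove the factor $\sinh r$ from
the second. Each expression is then rational in $\gamma$, with a pole of
non-zero residue at $\gamma=-\rho_j/(l_P\lambda_j)$. These poles are distinct,
so no non-trivial combination is a polynomial. This completes the proof.

\section{What remains invariant}\label{physics}

We can now say exactly when two configurations of particles are one
configuration seen by two observers. Assume (A), (B) or (C), but allow some
momenta to be equal.

{\it Two configurations are related by a change of observer if and only if a
single $\Lambda\in G$ carries the vectors}
\be\label{invariants}
P_j\quad\hbox{and}\quad M(P_i)(x_i-x_j)\ \ \hbox{for}\ P_i=P_j
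\ee
{\it of the first into those of the second.}

The condition is necessary because a shift $\xi(P)$ leaves these vectors
alone. For sufficiency, first apply $\Lambda$. Then pick one particle for each
distinct momentum and use Section~\ref{distant} to move it into place. The
others follow, since their separations from it already agree.

The invariants are therefore precisely the ordinary Lorentz invariants of the
vectors (\ref{invariants}). This gives the metric (\ref{metric}) a definite
scope. It measures separations between particles of equal momentum, and it
cannot be extended to any others. For particles with distinct momenta every
invariant is independent of their positions. There is no invariant impact
parameter, time ordering or coincidence, and none can be defined by bringing
in further particles of other momenta.

This does not require an energy-dependent speed of light, as the
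Magueijo--Smolin model shows. Nor can it be avoided by a better plane-wave
position space, since (A) covers all of them. For that class this closes the
possibility mentioned in~\cite{su}.

Case (A) also has consequences for massive particles. Independence of the
displacements means that some $4N\times4N$ determinant built from (\ref{xi})
is non-zero. By continuity it persists for momenta close to any $N$ distinct
null ones. If $M$ is analytic, it holds for all momenta outside a set of
measure zero.

These statements put no bound on the boosts and translations needed. As
(\ref{loop}) illustrates, a visible effect at low energies needs very large
ones. There is thus no conflict with the approximate locality enjoyed by
nearby observers~\cite{taming}. What fails is any exact, observer-independent
notion of relative position.

\section{The options that are left}

Invariance of the phase selects an infinite family of position spaces, which
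we have described completely. All of them have invariant metrics. When $f=g$
the family includes (\ref{new}), which keeps the plane waves and the metric
structure sought in~\cite{kmm} and adds the group velocity.

Once translations are included, no member of the family retains the relative
positions of photons with different momenta, if there is a maximum energy. To
keep them one must give up an assumption.

One option is to take $W$ polynomial. The groups of the position spaces
(\ref{known}) are then finite-dimensional, but there is no maximum energy or
momentum. A second is to redefine translations as $X\to X+d$. By
Section~\ref{dual} this is possible in every position space, and it restores
the Poincar\'e group. Free particles then obey special relativity in the
variables $(X,P)$, a classical counterpart of the one-particle equivalence
in~\cite{shabir}.

The remaining options lie outside our hypotheses. The transformations could be
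non-linear in $x$, as in the second construction of~\cite{kmm}. The allowed
observers could be restricted, so that they no longer form a group. Or the
transformation of one particle could depend on the momenta of others, as it
does for interacting particles in relative locality~\cite{rl,gh}. Which
invariants survive in those theories is a question we leave open.

\end{document}
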